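\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Ramsey numbers of books and complete multipartite graphs versus odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The book $B_n^{(k)}$ consists of $n$ copies of $K_{k+1}$ sharing a common $K_k$. In 1991, Faudree, Rousseau and Sheehan raised the problem of finding the Ramsey number of a book versus an odd cycle of comparable order. This has since been done for $k=2$. In this paper, we treat every $k\ge 2$, every $n$ and every odd cycle length $m\ge k^C$, where $C$ is an absolute constant. In particular, we prove that $R(C_m,B_n^{(k)})=2(n+k)-1$ if and only if $2(n+k)-1>(2k-1)(m-1)$. Our formula holds more generally for complete multipartite graphs with $k$ small classes and one class of arbitrary size. It is in closed form except for at most $k(k-1)^2/2$ values of $n$, where it involves a finite extremal problem on forests that does not depend on $m$.
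\end{abstract}

\maketitle

\section{Introduction}

For graphs $F$ and $H$, the Ramsey number $R(F,H)$ is the least $N$ such that every graph on $N$ vertices contains $F$ or has a complement containing $H$. Let $C_m$ be the cycle of length $m$, and let $B_n^{(k)}$ be the book obtained by joining a clique on $k$ vertices to an independent set on $n$ vertices. The basic lower bound for Ramsey numbers of such graphs is due to Burr. In its statement, $\sigma(H)$ is the least size of a color class in a proper coloring of $H$ with $\chi(H)$ colors.

\begin{theorem}[Burr \cite{burr}]
If $F$ is connected and $|V(F)|\ge\sigma(H)$, then
$$R(F,H)\ge (|V(F)|-1)(\chi(H)-1)+\sigma(H).$$
\end{theorem}

For odd $m$, either the cycle or the book can play the role of $F$. Hence $R(C_m,B_n^{(k)})$ is at least $k(m-1)+1$ and at least $2(n+k)-1$. The first bound is attained when $m$ is large in terms of $n$ and $k$ \cite{burr}. Rousseau and Sheehan \cite{rs} showed that the second is attained when $k=2$, $m=3$ and $n\ge2$, and their result was extended as follows.

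\begin{theorem}[Faudree, Rousseau and Sheehan \cite{frs}]
$R(C_m,B_n^{(2)})=2n+3$ for all odd $m\ge5$ and all $n\ge 4m-13$.
\end{theorem}

\begin{theorem}[Liu and Li \cite{liuli}]\label{thm:ll}
If $k$ and the odd integer $m\ge3$ are fixed, then $R(C_m,B_n^{(k)})=2(n+k)-1$ for all sufficiently large $n$.
\end{theorem}

When $m$ and $n$ are comparable, neither bound need be tight, and this range was left open in \cite{frs}. For $k=2$, Lin and Peng \cite{linpeng} found the exact value when $m$ and $n$ are large and nearly equal, Hu, Lin, \L uczak, Ning and Peng \cite{hlnp} treated long cycles in a wider range, and Gupta \cite{gupta} gave bounds for small parameters. We make no claim of novelty for $B_n^{(2)}$. For $k\ge3$, Lin and Peng showed that $R(C_n,B_n^{(k)})=(k+1+o(1))n$. Lin and Song \cite{linsong} recently obtained exact results for $k\ge3$ and long \emph{even} cycles, extending work of Allen, \L uczak, Polcyn and Zhang \cite{alpz} on stars. To our knowledge, for $k\ge3$ and odd $m$, neither the exact values in the intermediate range nor the least $n$ for which Theorem \ref{thm:ll} holds were known.

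We address both questions for long odd cycles, and do so for a larger class of graphs. A \emph{looped forest} is a forest with any number of loops added at each vertex; loops count as edges. Let $D(k,t,\tau)$ be the least number of edges in a looped forest on $k+t$ vertices in which every set of $t$ vertices meets at least $\tau$ edges.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge2$, let $1\le a_1\le\dots\le a_k$ be integers with sum $s$, let $m\ge s^C$ be odd and let $n\ge1$. Put
$$M=m-1,\qquad t=\lceil n/M\rceil,\qquad \tau=tM-n+1.$$
Then $R(C_m,K_{a_1,\dots,a_k,n})=\max\{R_1,R_2,R_3\}$, where
\begin{align*}
R_1&=2(n+s)-1,\\
R_2&=\min\{(k+t-1)M+a_1,\ kM+n\},\\
R_3&=(k+t)M-D(k,t,\tau)+1.
\end{align*}
Moreover $n+k\lceil n/t\rceil-k\le R_3\le n+k\lceil n/t\rceil$, and the upper bound is attained whenever $\lceil n/t\rceil\le m-k$.
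\end{theorem}

Books are the case $a_1=\dots=a_k=1$, for which we obtain two corollaries.

\begin{corollary}\label{cor:formula}
Let $k\ge2$, let $m\ge k^C$ be odd and let $t=\lceil n/(m-1)\rceil$. If $t\ge k$ or $\lceil n/t\rceil\le m-k$, then
$$R(C_m,B_n^{(k)})=\max\bigl\{2(n+k)-1,\ (k+t-1)(m-1)+1,\ n+k\lceil n/t\rceil\bigr\}.$$
For given $k$ and $m$, this covers all but at most $k(k-1)^2/2$ values of $n$.
\end{corollary}

\begin{corollary}\label{cor:threshold}
Let $k\ge2$ and let $m\ge k^C$ be odd. Then $R(C_m,B_n^{(k)})=2(n+k)-1$ if and only if $2(n+k)-1>(2k-1)(m-1)$.
\end{corollary}

For example, $R(C_n,B_n^{(k)})=(k+1)(n-1)+1$ for all odd $n\ge k^C$.

Section 2 collects the lemmas that we need, and Section 3 proves the upper bound in Theorem \ref{thm:main} through a sequence of claims. The lower bound comes from three constructions, which also guide that proof. Write $H=K_{a_1,\dots,a_k,n}$ and note that $(t-1)M\le n-1<tM$.

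The first is $K_{n+s-1,n+s-1}$. It has no odd cycle, and the components of its complement are smaller than $H$. This gives the bound $R_1$.

The second consists of $k+t-1$ disjoint copies of $K_M$ and
$$w=\min\{a_1-1,\ n-1-(t-1)M\}$$
isolated vertices. In a copy of $H$ in the complement, each of the first $k$ classes would contain a vertex of a clique, and these $k$ cliques would be distinct. Only $(t-1)M+w<n$ vertices would remain for the last class. This gives the bound $R_2$.

The third is needed only if $R_3>R_2$, in which case $D(k,t,\tau)<M$. Take a looped forest attaining $D(k,t,\tau)$, and replace each vertex carrying $x$ loops by a clique of order $M-x$. For every edge that is not a loop, identify one vertex from each of the two corresponding cliques, using different vertices for different edges. The resulting graph has $R_3-1$ vertices, and its blocks have order less than $m$. An independent set of size $k$ dominates $k$ of the cliques. If the other $t$ vertices of the forest meet $e$ edges, then exactly $tM-e\le n-1$ vertices lie outside those $k$ cliques. So the complement contains no $B_n^{(k)}$ and hence no $H$. Cliques glued at cut vertices also give the extremal graphs in \cite{alpz,linpeng}.

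\section{Preliminaries and Lemmas}

For a vertex set $S$, let $\Gamma(S)$ be the set of vertices with a neighbor in $S$, and let $\Gamma[S]=S\cup\Gamma(S)$. We write $\alpha(F)$ for the independence number of $F$ and $e(F)$ for its number of edges. For real $x$, we call a graph $x$-connected if it is $\lceil x\rceil$-connected. We use three known results on paths and cycles.

\begin{lemma}[Erd\H{o}s and Gallai \cite{eg}]\label{lem:eg}
A graph with average degree $d$ contains a path with more than $d$ vertices.
\end{lemma}

\begin{lemma}[Chv\'atal and Erd\H{o}s \cite{ce}]\label{lem:ce}
If $F$ is $r$-connected and $\alpha(F)<r$, then $F$ has a Hamiltonian cycle, and any two vertices of $F$ are the ends of a Hamiltonian path.
\end{lemma}

\begin{lemma}[Gould, Haxell and Scott \cite{ghs}]\label{lem:ghs}
Let $c>0$ and $K=7.5\cdot10^5c^{-5}$. Suppose that $F$ has at least $45Kc^{-4}$ vertices, minimum degree at least $c|V(F)|$, and a longest odd cycle of length $L$. Then $F$ contains $C_\ell$ for every odd $\ell$ with $K\le\ell\le L-K$.
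\end{lemma}

In the next three lemmas, $0<\kappa\le1/2$, $N\ge\kappa^{-40}$, and $F$ is a $\kappa N$-connected graph with at most $N$ vertices. A \emph{connector} is a vertex set that induces a connected subgraph and contains a neighbor of every vertex of $F$. We find connectors by passing from dominating sets to connected dominating sets, as in Duchet and Meyniel \cite{dm}.

\begin{lemma}\label{lem:conn}
Let $O\subseteq V(F)$ with $|O|\le3/\kappa$, and let $r=\lfloor1/\kappa\rfloor+1$. Then there are pairwise disjoint connectors $W_1,\dots,W_r$ avoiding $O$ such that $|O|+\sum_i|W_i|\le\kappa N/2$.
\end{lemma}

\begin{proof}
We choose the connectors in turn, each of size at most $12\kappa^{-1}\ln N$. Together with $O$, they then occupy at most $30\kappa^{-2}\ln N\le\kappa N/2$ vertices.

Let $F'$ be obtained by deleting $O$ and the connectors chosen so far. Then $F'$ is connected, and every vertex of $F$ has at least $\kappa N/2$ neighbors in $F'$. Sample $g=\lceil3\kappa^{-1}\ln N\rceil$ vertices of $F'$ uniformly and independently. Since $N(1-\kappa/2)^g<1$, some sample contains a neighbor of every vertex of $F$. If a dominating set of a connected graph induces several components, then two of them are at distance at most three. So adding at most $2g$ vertices of $F'$ makes the sample connected, and $3g\le12\kappa^{-1}\ln N$.
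\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that $F$ is not bipartite and contains no $C_\ell$, where $\ell\ge\kappa^{-40}$ is odd. Then there is a set $U$ with $|U|\le\ell+\kappa N$ such that $F-U$ is empty or has average degree at most $\kappa N$.
\end{lemma}

\begin{proof}
Let $O$ be a shortest odd cycle. Every vertex has at most three neighbors on $O$, and $F$ has minimum degree at least $\kappa N$. Hence $|O|\le3/\kappa$. Take connectors $W_1,\dots,W_r$ from Lemma \ref{lem:conn}. Let $Q_1,\dots,Q_h$ be a maximal family of disjoint paths that avoid $O$ and the connectors and have at least $\kappa N$ vertices each. Note that $h\le r-1$.

Fix two vertices of $O$, and let $Q_0$ be one of the two arcs between them. Join the paths $Q_0,\dots,Q_h$ end to end in a cycle, using a different connector for each of the $h+1$ joins. The two arcs have different parities, so for one choice of $Q_0$ this cycle is odd.

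Apply Lemma \ref{lem:ghs} with $c=\kappa$. Here $K\le\kappa^{-25}\le\min\{\ell,\kappa N/2\}$ and $|V(F)|\ge\kappa N\ge45K\kappa^{-4}$. Since $F$ has no $C_\ell$, the odd cycle above has fewer than $\ell+K$ vertices. Thus the union $U$ of $O$, the connectors and the paths has size at most $\ell+\kappa N$. By maximality, $F-U$ has no path with $\kappa N$ or more vertices, and Lemma \ref{lem:eg} completes the proof.
\end{proof}

\begin{lemma}\label{lem:pan}
Suppose that $\alpha(F)\le1/\kappa$, and let $\ell$ be an integer with $\kappa N\le\ell\le|V(F)|$. Then $F$ contains $C_\ell$, and any two vertices of $F$ are the ends of a path with exactly $\ell$ vertices.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:conn} with $O=\emptyset$. Choose a set $X$ of size $\ell$ containing the $r$ connectors and the two given vertices. Deleting fewer than $r$ vertices from $X$ leaves some connector intact, so $F[X]$ is $r$-connected. As $\alpha(F[X])<r$, Lemma \ref{lem:ce} applies to $F[X]$.
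\end{proof}

Our last lemma evaluates the function $D$.

\begin{lemma}\label{lem:D}
Let $k\ge2$, $t,\tau\ge1$ and $\lambda=\lfloor(\tau-1)/t\rfloor$. Then
$$\tau+k\lambda\le D(k,t,\tau)\le\tau+k\lambda+k,$$
and the lower bound is attained if $\lambda\ge k-1$.
\end{lemma}

\begin{proof}
In a looped forest with $i$ vertices and $e$ edges, there are at most $e+i-1$ pairs consisting of an edge and a vertex that it meets. So some vertex meets at most $\lceil e/i\rceil$ edges. If $e\ge i\lambda$, then deleting this vertex leaves at least $\lfloor e(i-1)/i\rfloor\ge(i-1)\lambda$ edges.

Suppose that the lower bound fails. After adding loops to an optimal looped forest, we may assume that it has exactly $\tau+k\lambda-1\ge(k+t)\lambda$ edges. Deleting $t$ vertices as above leaves at least $k\lambda$ edges. The deleted vertices therefore meet at most $\tau-1$ edges, a contradiction.

Write $\tau=t\lambda+\beta$, where $1\le\beta\le t$. For the upper bound, put $\lambda$ loops at each of $k+t$ isolated vertices and one extra loop at $k+\beta$ of them. Any $t$ vertices carry at least $\beta$ extra loops, as required.

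Now let $\lambda\ge k-1$, and take a star with $k+t-1$ leaves. Put $\lambda-k+1$ loops at the center, $\lambda-1$ loops at each leaf, and one extra loop at $k+\beta-1$ of the leaves. There are $\tau+k\lambda$ edges in total. Any $t$ leaves carry at least $\beta$ extra loops and so meet at least $\tau$ edges. A set of $t$ vertices containing the center misses only the loops at $k$ leaves, of which there are at most $k\lambda$. It too meets at least $\tau$ edges.
\end{proof}

In the setting of Theorem \ref{thm:main}, we have $\lambda=M-\lceil n/t\rceil$ and
$$(k+t)M-(\tau+k\lambda)+1=n+k\lceil n/t\rceil.$$
Thus Lemma \ref{lem:D} proves the last sentence of the theorem.

\section{Proof of Theorem \ref{thm:main}}

Let $N=\max\{R_1,R_2,R_3\}$, and suppose that $G$ is a graph on $N$ vertices such that $G$ has no $C_m$ and $\overline G$ has no $H$. Set
$$\epsilon=\frac1{1000s^4},\qquad\delta=\frac{\epsilon}{10s},\qquad\kappa=\frac{\delta^2}{20}.$$
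We take $C=2000$. Since $2/\kappa\le s^{42}$, we have $N>m-2\ge(2/\kappa)^{40}$. So Lemmas \ref{lem:odd} and \ref{lem:pan} are available with either $\kappa$ or $\kappa/2$.

The plan is as follows. The absence of $H$ in $\overline G$ rules out large sparse sets, so deleting a few vertices splits $G$ into highly connected pieces. The absence of $C_m$ then forces every piece to be non-bipartite and to have not many more than $m$ vertices. We attach the deleted vertices to the pieces and show that the enlarged pieces have at most $M$ vertices and overlap in the pattern of a forest. This reduces $G$ to the second or third construction of Section 1.

Call a set $S$ of $s$ vertices a \emph{spine} if it splits into classes of sizes $a_1,\dots,a_k$ with no edge of $G$ between different classes. Every independent set of size $s$ is a spine. A spine and $n$ vertices outside $\Gamma[S]$ would give a copy of $H$ in $\overline G$, so
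\begin{equation}\label{eq:spine}
|\Gamma[S]|>N-n\quad\text{for every spine }S.
\end{equation}
We will use the estimates
\begin{equation}\label{eq:est}
N>(k+t-1)M,\qquad N-n\ge\max\left\{\frac N2,\ \frac{kN}{k+t}-k,\ m+\frac N7\right\}.
\end{equation}
The first three of these four inequalities follow from $N\ge R_2$, $N\ge R_1$ and $N\ge R_3\ge n+kn/t-k$, respectively. For the last, if $t=1$ then $N\ge3n-2$ and $N\ge2m-1$, while if $t\ge2$ then $N\ge2n$ and $N\ge3m-2$. In both cases $n+m\le(5N+7)/6\le6N/7$.

\begin{claim}\label{cl:sparse}
There are no disjoint sets $X$ and $U$ with $|X|\ge\epsilon N$ and $|U|\le m+N/8$ such that the vertices of $X$ have on average at most $\delta N$ neighbors outside $U$.
\end{claim}

\begin{proof}
Otherwise at least $\epsilon N/2$ vertices of $X$ have at most $2\delta N$ neighbors outside $U$. Since $s(2\delta N+1)\le\epsilon N/2$, we can greedily choose an independent set $S$ of $s$ such vertices. Then $|\Gamma[S]|\le|U|+\epsilon N/2<m+N/7$, contrary to \eqref{eq:spine} and \eqref{eq:est}.
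\end{proof}

The next claim is a standard decomposition of a dense graph into highly connected parts; compare \cite{bfkm}.

\begin{claim}\label{cl:pieces}
There is a set $Z$ with $|Z|\le2\epsilon N$ such that every component of $G-Z$ is $\kappa N$-connected.
\end{claim}

\begin{proof}
Repeatedly delete a vertex whose current degree is less than $\delta N/2$. At every stage, the set $X$ of deleted vertices has degree sum at most $\delta N|X|$ in $G$. By Claim \ref{cl:sparse} with $U=\emptyset$, fewer than $\epsilon N$ vertices are deleted. The remaining graph has minimum degree at least $\delta N/2$.

Next, while some component has a separating set of size less than $\kappa N$, delete that set. Each step increases the number of components. During the first $5/\delta$ steps at most $\delta N/4$ vertices are removed, so the minimum degree stays at least $\delta N/4$ and there are fewer than $4/\delta$ components. The process therefore stops within $4/\delta$ steps. Let $Z$ consist of all deleted vertices.
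\end{proof}

We call the components of $G-Z$ \emph{pieces} and identify them with their vertex sets.

\begin{claim}\label{cl:bip}
No piece is bipartite.
\end{claim}

\begin{proof}
Suppose that a piece $P$ has bipartition $X\cup Y$. Both sides have at least $\kappa N\ge s$ vertices, so there are spines $S\subseteq X$ and $S'\subseteq Y$. By \eqref{eq:spine} and \eqref{eq:est}, each side has more than $N/2-|Z|-s$ vertices. Hence $|P|\ge(1-5\epsilon)N$.

Since $N\ge2(n+s)-1$, we have $N-n-s\ge\lfloor N/2\rfloor$. So by \eqref{eq:spine}, both $\Gamma(S)$ and $\Gamma(S')$ have more than $N/2$ vertices. Consequently some vertex $z$, necessarily in $Z$, has neighbors $x\in X$ and $y\in Y$. Such a vertex is excluded in the usual stability arguments for odd cycles, as in \cite{brennan}. Here we exclude it using Lemma \ref{lem:odd}.

Choose a neighbor $x'\in X\setminus\{x\}$ of $y$, and let $F$ be obtained from $G[P]-y$ by adding the edge $xx'$. This graph is $(\kappa N/2)$-connected and not bipartite, and all of its odd cycles use $xx'$. Replacing that edge by the path $xzyx'$ shows that $F$ has no $C_{m-2}$. Let $U$ be given by Lemma \ref{lem:odd}. As $m\le(N+1)/2$, the set $V(F)\setminus U$ has at least $\epsilon N$ vertices. This set and $U\cup Z\cup\{y\}$ contradict Claim \ref{cl:sparse}.
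\end{proof}

\begin{claim}\label{cl:small}
Every piece $P$ satisfies $|P|\le m+2\epsilon N$ and $\alpha(G[P])<s$.
\end{claim}

\begin{proof}
Let $U$ be given by Lemma \ref{lem:odd} for $G[P]$ and $\ell=m$. If $|P|>m+2\epsilon N$, then $P\setminus U$ and $U\cup Z$ contradict Claim \ref{cl:sparse}. An independent set $S\subseteq P$ of size $s$ would now satisfy $|\Gamma[S]|\le m+4\epsilon N$, contrary to \eqref{eq:spine} and \eqref{eq:est}.
\end{proof}

Let the pieces be $P_1,\dots,P_j$, where $|P_1|\le\dots\le|P_j|$. We next show that they have nearly equal sizes and that only two values of $j$ are possible.

\begin{claim}\label{cl:sizes}
We have $j\le2k$, $N\le3km$ and $j\in\{k+t-1,k+t\}$. Furthermore,
$$0.6m\le|P_i|\le N/j+6\epsilon N\quad\text{for all }i.$$
\end{claim}

\begin{proof}
Claim \ref{cl:small} gives
\begin{equation}\label{eq:cover}
N\le jm+(2j+2)\epsilon N.
\end{equation}
Since $m\le N/k+1$, this implies $j\ge k$. Taking $a_i$ vertices from $P_i$ for each $i\le k$ gives a spine, so
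\begin{equation}\label{eq:smallest}
\frac{kN}{j}\ge|P_1|+\dots+|P_k|>N-n-2\epsilon N\ge\frac{kN}{k+t}-3\epsilon N.
\end{equation}
As $N-n\ge N/2$ and $2\epsilon<1/(4k+2)$, we obtain $j\le2k$. Now \eqref{eq:cover} yields $N\le3km$, and then $N\le jm+m/100<(j+1)M$. By \eqref{eq:est}, it follows that $j\ge k+t-1$. If $j>k+t$, then
$$\frac{k}{k+t}-\frac kj\ge\frac{k}{j(j-1)}\ge\frac1{4k}>3\epsilon,$$
contrary to \eqref{eq:smallest}. Thus $j\in\{k+t-1,k+t\}$.

If $j=k+t-1$, then $m\le N/j+1$, and the upper bound on $|P_j|$ follows from Claim \ref{cl:small}. If $j=k+t$, then by \eqref{eq:smallest} the $k$ smallest pieces have average size at least $N/j-3\epsilon N/k$. The same is then true of the $j-1$ smallest pieces, and again $|P_j|\le N/j+6\epsilon N$. In both cases $N/j\ge2M/3$ by \eqref{eq:est}, and so
$$|P_1|\ge N-|Z|-(j-1)|P_j|\ge N/j-12k\epsilon N\ge0.6m.\qedhere$$
\end{proof}

Let $A_i$ consist of $P_i$ and all vertices of $Z$ with at least $\epsilon N$ neighbors in $P_i$. Each $G[A_i]$ is $\kappa N$-connected, so $A_i$ lies in a single block of $G$. Let $L$ be the set of vertices that belong to no $A_i$.

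\begin{claim}\label{cl:left}
$|L|<a_1$.
\end{claim}

\begin{proof}
Each vertex of $L$ has degree at most $|Z|+j\epsilon N\le3k\epsilon N$. If $S_1\subseteq L$ has size $a_1$, then $|\Gamma[S_1]|\le4s^2\epsilon N$. Every piece has at least $0.6m\ge N/(5k)$ vertices. We can therefore extend $S_1$ to a spine $S$ by taking $a_i$ vertices from $P_i\setminus\Gamma[S_1]$ for $2\le i\le k$. By Claim \ref{cl:sizes},
$$|\Gamma[S]|\le\frac{(k-1)N}{j}+(6k+4s^2)\epsilon N\le\frac{(k-1)N}{j}+\frac{N}{100k^2}.$$
On the other hand, $k+t\le j+1$, so \eqref{eq:spine} and \eqref{eq:est} give $|\Gamma[S]|>kN/(j+1)-k$. This is a contradiction because
$$\frac{k}{j+1}-\frac{k-1}{j}=\frac{j+1-k}{j(j+1)}\ge\frac1{5k^2}.\qedhere$$
\end{proof}

\begin{claim}\label{cl:blocks}
The sets $A_1,\dots,A_j$ lie in distinct blocks of $G$.
\end{claim}

\begin{proof}
Otherwise, by Menger's theorem, some two pieces $P$ and $P'$ are joined by two disjoint paths. Choose the pieces and the paths to minimize the total length of the paths. Then the paths meet $P\cup P'$ only at their ends, and no third piece meets both paths.

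Suppose that one of the paths meets a third piece. By minimality, the segment between its first and last vertices in that piece is no longer than a shortest path between them inside the piece. By Claim \ref{cl:small}, the segment has at most $2s$ vertices. Hence the total number $h$ of interior vertices of the two paths is at most $|Z|+2sj\le m/100$.

Write $m-h=\ell+\ell'$ with $|\ell-\ell'|\le1$. Both summands lie between $\kappa N$ and $0.6m$. Lemma \ref{lem:pan} joins the two ends in $P$ by a path on $\ell$ vertices inside $P$, and the two ends in $P'$ by a path on $\ell'$ vertices inside $P'$. The four paths form a $C_m$, a contradiction.
\end{proof}

In particular, any two of the sets $A_i$ share at most one vertex. We can now replace our approximate bounds with exact ones.

\begin{claim}\label{cl:exact}
For every $i$, we have $|A_i|\le M$, and at least $s$ vertices of $P_i$ have all their neighbors in $A_i$.
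\end{claim}

\begin{proof}
Fewer than $2k$ vertices of $A_i$ belong to another set $A_{i'}$. Each of the remaining vertices of $A_i$ has at most $2k\epsilon N$ neighbors outside $P_i\cup Z$. An independent set $S$ of $s$ such vertices would satisfy
$$|\Gamma[S]|\le m+4\epsilon N+2ks\epsilon N<m+N/7,$$
which is impossible. So $\alpha(G[A_i])\le3s\le1/\kappa$. If $|A_i|\ge m$, then Lemma \ref{lem:pan} gives a $C_m$. Thus $|A_i|\le M$.

Let $i'\ne i$. Two disjoint edges between $P_i$ and $A_{i'}\setminus A_i$ would extend to a cycle with at least two vertices in each of $A_i$ and $A_{i'}$, contrary to Claim \ref{cl:blocks}. So the edges between these two sets, if there are any, form a star. By the definition of $A_i$, this star has at most $\epsilon N$ vertices in $P_i$. Each vertex of $L$ also has at most $\epsilon N$ neighbors in $P_i$. Therefore at most $(2k+s)\epsilon N\le|P_i|-s$ vertices of $P_i$ have a neighbor outside $A_i$.
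\end{proof}

Given a set $I$ of $k$ indices, Claim \ref{cl:exact} provides a spine $S$ with $\Gamma[S]\subseteq\bigcup_{i\in I}A_i$. Hence
\begin{equation}\label{eq:union}
N-\Bigl|\bigcup_{i\in I}A_i\Bigr|\le n-1.
\end{equation}
If $j=k+t-1$, then \eqref{eq:union} gives $N\le kM+n-1$, while Claims \ref{cl:left} and \ref{cl:exact} give $N\le(k+t-1)M+a_1-1$. Thus $N<R_2$, a contradiction.

So $j=k+t$. We define a looped forest $T$ on $\{1,\dots,j\}$. For each vertex of $G$ lying in $d\ge2$ of the sets $A_i$, join the corresponding indices by a path with $d-1$ edges. By Claim \ref{cl:blocks}, the incidences between the sets $A_i$ and their shared vertices form a subgraph of the block--cutvertex forest of $G$, so these paths together form a forest. Then add $M-|A_i|$ loops at each index $i$. Counting vertices gives
$$N=jM-e(T)+|L|\qquad\text{and}\qquad\Bigl|\bigcup_{i\in I}A_i\Bigr|\le kM-e(T[I]).$$
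The inequality holds because a vertex lying in $d'\ge1$ of the sets indexed by $I$ contributes at most $d'-1$ edges to $T[I]$. Substituting into \eqref{eq:union}, we find that
$$e(T)-e(T[I])\ge tM-n+1+|L|=\tau+|L|.$$
In other words, every set of $t$ vertices of $T$ meets at least $\tau+|L|$ edges. Deleting any $|L|$ edges shows that $e(T)-|L|\ge D(k,t,\tau)$. Therefore $N\le(k+t)M-D(k,t,\tau)<R_3$. This contradiction proves Theorem \ref{thm:main}.

It remains to deduce the corollaries. For books, $R_1=2(n+k)-1$ and $R_2=(k+t-1)M+1$.

\begin{proof}[Proof of Corollary \ref{cor:formula}]
If $\lceil n/t\rceil\le m-k$, then $R_3=n+k\lceil n/t\rceil$. If $t\ge k$, then $R_3\le n+k\lceil n/t\rceil\le2n+k-1<R_1$, so the third term does not affect the maximum. In the remaining cases, $t\le k-1$ and $1\le\tau\le t(k-1)$. There are $k(k-1)^2/2$ such pairs $(t,\tau)$, and each determines $n$.
\end{proof}

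\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Suppose that $R_1>(2k-1)M$. Then $t\ge k$, so $R_3<R_1$. If $t=k$, then $R_2=(2k-1)M+1\le R_1$. If $t>k$, then $R_2\le2(t-1)M+1<2n$. So the maximum is $R_1$.

Now suppose that $R_1\le(2k-1)M$. If $t\ge k$ or $R_1\le kM$, then $R_2>R_1$. Otherwise $t\le k-1$ and $n>kM/2-k\ge3k^2$, so that $R_3\ge n+kn/(k-1)-k>R_1$.
\end{proof}

\section{Conclusions and Future Work}

For each fixed $k\ge2$, Theorems \ref{thm:ll} and \ref{thm:main} determine $R(C_m,B_n^{(k)})$ for all but finitely many pairs $(n,m)$ with $m$ odd. We have not found a closed form for $D(k,t,\tau)$ when $\tau\le t(k-1)$. In that range its value is given by a finite search, and Lemma \ref{lem:D} determines it to within $k$.

We did not try to optimize $C$, and it would be interesting to know how short the cycle may be, in terms of $k$, for Corollary \ref{cor:threshold} to hold. Another natural question is whether, for $k\ge3$ and large odd $m$, books have the largest threshold among connected $k$-degenerate graphs. That is, does every such graph on $p$ vertices have Ramsey number $2p-1$ versus $C_m$ once $2p-1>(2k-1)(m-1)$?

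\begin{thebibliography}{99}

\bibitem{alpz} P. Allen, T. \L uczak, J. Polcyn and Y. Zhang, The Ramsey number of a long even cycle versus a star, arXiv:2003.03310.

\bibitem{bfkm} T. Bohman, A. Frieze, M. Krivelevich and R. Martin, Adding random edges to dense graphs, \emph{Random Structures Algorithms} 24 (2004), 105--117.

\bibitem{brennan} M. Brennan, Ramsey numbers of trees versus odd cycles, arXiv:1511.07541.

\bibitem{burr} S. A. Burr, Ramsey numbers involving graphs with long suspended paths, \emph{J. London Math. Soc.} (2) 24 (1981), 405--413.

\bibitem{ce} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{dm} P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, \emph{Ann. Discrete Math.} 13 (1982), 71--73.

\bibitem{eg} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

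\bibitem{frs} R. J. Faudree, C. C. Rousseau and J. Sheehan, Cycle-book Ramsey numbers, \emph{Ars Combin.} 31 (1991), 239--248.

\bibitem{ghs} R. J. Gould, P. E. Haxell and A. D. Scott, A note on cycle lengths in graphs, \emph{Graphs Combin.} 18 (2002), 491--498.

\bibitem{gupta} S. Gupta, A study of two Ramsey numbers involving odd cycles, arXiv:2504.15693.

\bibitem{hlnp} F. Hu, Q. Lin, T. \L uczak, B. Ning and X. Peng, Ramsey numbers of books versus long cycles, \emph{SIAM J. Discrete Math.} 39 (2025).

\bibitem{linpeng} Q. Lin and X. Peng, Large book-cycle Ramsey numbers, \emph{SIAM J. Discrete Math.} 35 (2021), 532--545.

\bibitem{linsong} Q. Lin and S. Song, Ramsey numbers of long even cycles versus books, arXiv:2509.26323.

\bibitem{liuli} M. Liu and Y. Li, Ramsey numbers of a fixed odd-cycle and generalized books and fans, \emph{Discrete Math.} 339 (2016), 2481--2489.

\bibitem{rs} C. C. Rousseau and J. Sheehan, On Ramsey numbers for books, \emph{J. Graph Theory} 2 (1978), 77--87.

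\end{thebibliography}

\end{document}
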